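\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\mathrm{Lie}}
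\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Finiteness of smooth constant cycle curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a complex projective K3 surface which is not defined over a number field, we prove that every linear system contains only finitely many smooth constant cycle curves, unless the Picard number is at least $18$ or the transcendental Hodge structure has multiplication by an imaginary quadratic field. For these curves, this removes the bound on the order from the finiteness theorem of Huybrechts \cite{Hu}. The result extends to curves with cusps. Both exceptions occur, and the statement fails if one node is allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $S$ be a complex projective K3 surface with Picard number $\rho$ and rational transcendental Hodge structure $T$. An integral curve on $S$ is a \emph{constant cycle curve} if all of its points are rationally equivalent on $S$. Rational curves have this property, and a linear system contains only finitely many of them. Huybrechts \cite{Hu} attached to a constant cycle curve a positive integer, its order, and proved that a linear system contains only finitely many constant cycle curves of bounded order \cite[\S5]{Hu}. The bound is needed on the Kummer surface of a product of elliptic curves, where one pencil contains constant cycle curves of unbounded order \cite{Hg}. To our knowledge, it has been open whether the bound is needed on a very general K3 surface, even for smooth curves. We prove two results about this problem.

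The first result is a finiteness theorem with no condition on the order (Theorem \ref{thm-main}). Call an integral curve \emph{cuspidal} if its normalization is bijective, so that smooth curves are cuspidal. Suppose that $S$ is not defined over $\Qbar$ and that
$$\rho\le 17,\qquad \End_{\mathrm{Hdg}}(T)\ \text{contains no imaginary quadratic field}.$$
Then \emph{every linear system on $S$ contains only finitely many cuspidal constant cycle curves.} The condition on endomorphisms is automatic when $\rho$ is odd. In particular, the theorem applies to all but countably many K3 surfaces of Picard number one, in every degree and for every multiple of the polarization.

The second result concerns the families along which constant cycle curves can accumulate. We show that such a family is \'etale over an abelian variety $A$, and that its tangent spaces form a constant subspace of the first cohomology of the curves. The Hodge structure $T$ then embeds into $H^1(A)\otimes H^1(C)$ for a member $C$. By the Kuga--Satake construction, the existence of such an embedding is no restriction on $T$, so a geometric argument is required. We prove that \emph{if the curves are cuspidal, then $A$ is isogenous to a product of elliptic curves} (Theorem \ref{thm-ell}). This holds on every projective K3 surface. The idea is that the period of the symplectic form along a vanishing cycle is a linear function on $A$ which vanishes where the curve degenerates. A Lefschetz argument produces enough vanishing cycles for these functions to be coordinates on $A$.

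The use of normal functions for this problem is due to Huybrechts \cite{Hu}. We work with the modified graph of a map from a curve to a surface, as constructed by Zhang \cite{Zh} after Gross and Schoen \cite{GS}. To treat all orders at once, we use the theorems of Gao and Zhang \cite{GZ} on Betti maps and the relative Manin--Mumford theorem of Gao and Habegger \cite{GH}; Kerr and Tayou \cite{KT} proved closely related results on torsion loci. Singular limits of smooth curves on K3 surfaces also appear in the work of Chen and Gounelas \cite{CG} on isotrivial families. We do not settle the problem for surfaces over $\Qbar$, nor for curves with nodes on a very general K3 surface.

The paper is organized in three parts. In \S2--3, we compute the derivative of the normal function, and we show that the normal function takes values in an abelian scheme if constant cycle curves are dense in the family. In \S4--5, we show that this abelian scheme is constant, and we determine it by means of vanishing cycles. In \S6, we deduce the finiteness theorem and test its hypotheses on examples.

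\section{Modified graphs}\label{sec-graph}
In this section, $S$ is any complex projective K3 surface. Cohomology and Chow groups have rational coefficients unless stated otherwise, and we omit powers of $2\pi i$. Let $T\subset H^2(S)$ be the orthogonal complement of $\NS(S)$. It is an irreducible Hodge structure of dimension $22-\rho$. Fix a holomorphic $2$-form $\sigma$ with $\int_S\sigma\wedge\bar\sigma=1$, a point $o\in S$, and dual bases $h_i$, $h_i^\vee$ of $\NS(S)_\BQ=\Ch^1(S)$.

Let $f:C\lra S$ be a morphism from a smooth connected projective curve, with graph $\Gamma_f$. Since $H^1(S)=H^3(S)=0$, the cycle
\begin{equation}\label{eq-gamma}
\gamma=\Gamma_f-C\times o-\sum_i f^*h_i\times h_i^\vee\in \Ch^2(C\times S)
\end{equation}
is homologically trivial; compare \cite[\S6]{Zh}. Put
$$V=H^1(C)\otimes T(2).$$
This is a direct summand of $H^3(C\times S)(2)$. It has weight $-1$, and
\begin{equation}\label{eq-top}
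V^{1,-2}=H^{1,0}(C)\otimes \BC\sigma .
\end{equation}
A sub-Hodge structure of $V$ has \emph{level one} if its $(1,-2)$-part is zero. The Abel--Jacobi class of $\gamma$ has a component in $V_\BC/(F^0+V)=V_\BR/V$. This component does not depend on $o$, because the Albanese variety of $S$ is trivial.

\begin{lem}\label{lem-tors}
If $f(C)$ is a constant cycle curve, then the class of $\gamma$ in $V_\BR/V$ is zero.
\end{lem}
\begin{proof}
We may take $o\in f(C)$. By the argument of Bloch and Srinivas (see \cite{BS} and \cite[\S3.3]{Hu}), the class $\Gamma_f-C\times o$ is supported on finitely many fibers of $C\times S\lra C$. Hence $\gamma=\sum z_i\times h_i^\vee$ for some $z_i\in \Ch^1(C)$. The $z_i$ have degree $0$ because $\gamma$ is homologically trivial. So the Abel--Jacobi class of $\gamma$ comes from the summand $H^1(C)\otimes \NS(S)$.
\end{proof}

By a \emph{family} in a linear system $|L|$ we mean a pair of morphisms
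$$\pi:\CC\lra B,\qquad f:\CC\lra S$$
with the following properties: $B$ is smooth, connected, quasi-projective and of dimension $k\ge 1$; the morphism $\pi$ is smooth and projective, with connected curves $C_b$ as fibers; each $f|_{C_b}$ is birational onto a member of $|L|$; and the resulting morphism $B\lra |L|$ is unramified. A connected finite \'etale cover of a family is again a family.

A fixed multiple of the cycles (\ref{eq-gamma}) has integral coefficients. It defines an admissible normal function for the variation $V=R^1\pi_*\BQ\otimes T(2)$. We lift this normal function to $V_\BR$ and divide by the same multiple. The result is a real analytic map from the universal cover,
$$\beta:\wt B\lra V_\BR,$$
called the \emph{Betti map}. It is well defined up to a constant in $V$. By Lemma \ref{lem-tors}, it takes a value in $V$ at every constant cycle curve. Griffiths transversality says that $d\beta$ takes values in $F^{-1}$. Since $\beta$ is real, it follows that
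\begin{equation}\label{eq-hor}
d\beta(T_bB)\subset V_b^{0,-1}\oplus V_b^{-1,0}.
\end{equation}

Contraction with $\sigma$ defines a map of local systems
$$\iota:V_\BC\lra R^1\pi_*\BC,\qquad \alpha\otimes t\mapsto (t\cdot\sigma)\,\alpha .$$
It kills $F^0V$, because $\sigma$ is orthogonal to $T^{2,0}\oplus T^{1,1}$. For $v\in T_bB$, choose local lifts $\wt v$ of $v$ along $C_b$ and put
$$\omega_v=(\wt v\,\lrcorner\, f^*\sigma)|_{C_b}\in H^{1,0}(C_b).$$
This holomorphic $1$-form does not depend on the lifts. The next statement identifies $\iota\circ\beta$ with the usual period map for complex Lagrangian submanifolds; see \cite{Hi}.

\begin{prop}\label{prop-der}
With a suitable sign convention for $\beta$, we have $\iota(d\beta(v))=\omega_v$ for all $v\in T_bB$. The map $v\mapsto\omega_v$ is injective. In particular, $\beta$ is an immersion.
\end{prop}
\begin{proof}
We work over a small ball in $B$. Let $\eta$ be a closed $1$-form on its preimage in $\CC$. Then $\eta\wedge\sigma$ is closed, and its restriction to each $C_b\times S$ is a sum of forms of types $(3,0)$ and $(2,1)$. Up to a sign and an additive constant, the pairing of $\iota(\beta(b))$ with $\eta$ is therefore the integral of $\eta\wedge\sigma$ over a continuously varying $3$-chain with boundary $\gamma_b$. By Stokes' theorem, its change along a path $c$ is the integral of $\eta\wedge\sigma$ over the chain swept out by the $\gamma_b$. The correction terms in (\ref{eq-gamma}) project into fixed points and curves of $S$, on which $\sigma$ vanishes. What remains is $\int_{\pi^{-1}(c)}\eta\wedge f^*\sigma$. Differentiating gives the formula.

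Let $s_b\in H^0(S,L)$ be an equation of $f(C_b)$ depending holomorphically on $b$. If $\omega_v=0$, then $df(\wt v)$ is tangent to $f(C_b)$ at a general point. Differentiating the identity $s_{\pi(x)}(f(x))=0$ along $\wt v$ shows that $\partial_vs_b$ vanishes on $f(C_b)$. So it is a multiple of $s_b$. As $B\lra |L|$ is unramified, we get $v=0$.
\end{proof}

\section{Torsion loci}\label{sec-tors}
In this section, we deform a surface $S$ which is not defined over $\Qbar$ together with its constant cycle curves.

We first recall two results of Gao and Zhang. Let $X$ be a smooth connected quasi-projective complex variety, and let $H$ be a polarized variation of Hodge structure of weight $-1$ on $X$, with an integral structure. Consider an admissible normal function for $H$, with Betti map $\beta$, and let $2r$ be the maximal real rank of $d\beta$. The period map $\varphi$ of the associated mixed variation is locally the pair $(\beta,\varphi_0)$, where $\varphi_0$ is the period map of $H$. Let $G\subset H\rtimes \GL(H)$ be its generic Mumford--Tate group. The unipotent radical of $G$ is $R=G\cap H$, and the normal function is torsion modulo $R$ \cite[\S3.3]{GZ}.

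\begin{thm}[Gao--Zhang {\cite[Theorems 1.1 and 1.2]{GZ}}]\label{thm-GZ}\
\begin{enumerate}
\item For each $d$, the set of points of $X$ at which the fiber of $\beta$ has real dimension at least $2d$ is Zariski closed.
\item Let $N$ run over the normal subgroups of $G$, and let $\varphi_{/N}$ be the period map for the quotient $G/N$. Then
$$r=\min_N\Big(\dim\varphi_{/N}(X)+\tfrac12\dim_\BQ(R\cap N)\Big).$$
\end{enumerate}
\end{thm}

The following application is close in spirit to the main theorem of \cite{KT}.

\begin{prop}\label{prop-level}
Assume that $S$ is not defined over $\Qbar$. Let $B$ be a family in which the constant cycle curves are Zariski dense. After replacing $B$ by a finite \'etale cover and adding a rational constant to $\beta$, the map $\beta$ takes values in $V^{\mathrm{ab}}_\BR$ for a subvariation $V^{\mathrm{ab}}\subset V$ of level one.
\end{prop}
\begin{proof}
The surface $S$, the point $o$, the classes $h_i$ and the family are defined over a finitely generated extension of $\Qbar$. We spread them out over a smooth connected $\Qbar$-variety $F$ with this function field, and put $d=\dim F$. This gives a family of K3 surfaces $\CS\lra F$ and a smooth morphism $\CB\lra F$ with $\CB$ irreducible. Their fibers over one $\Qbar$-generic complex point of $F$ are $S$ and $B$. The variation $V$ and the normal function extend to $\CB$, where $T$ now denotes the orthogonal complement of the $h_i$. Property (\ref{eq-hor}) holds on $\CB$. The period map of $\CS\lra F$ is not constant. Otherwise all fibers would be isomorphic by the Torelli theorem, and $S$ would be isomorphic to a fiber over a point of $F(\Qbar)$.

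Let $b\in B$ correspond to a constant cycle curve, and let $Z_b$ be the smallest closed $\Qbar$-subvariety of $\CB$ containing $b$. It dominates $F$, so $\dim Z_b\ge d$. A very general point of $Z_b$ is conjugate to $b$ under $\mathrm{Aut}(\BC/\Qbar)$. It therefore gives a constant cycle curve on a surface whose N\'eron--Severi group is spanned by the $h_i$. By Lemma \ref{lem-tors} and Baire's theorem, the normal function is torsion on $Z_b$. Hence $\beta$ is locally constant on $Z_b$. The Zariski closure of the union of the $Z_b$ is defined over $\Qbar$ and contains $B$, so it equals $\CB$. By Theorem \ref{thm-GZ}(1), all fibers of $\beta$ have real dimension at least $2d$ at every point. Thus $d\beta$ has rank at most $2k$ everywhere.

By Proposition \ref{prop-der}, there is a ball $\Omega\subset\CB$ around a point of $B$ on which $d\beta$ is injective on the tangent spaces to the fibers of $\CB\lra F$. On $\Omega$ the rank of $d\beta$ is then exactly $2k$, and
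\begin{equation}\label{eq-leaf}
\text{each fiber of }\beta|_\Omega\text{ is a manifold which maps to }F\text{ by a local diffeomorphism.}
\end{equation}

After a finite \'etale cover of $\CB$, the monodromy of $V$ lies in its generic Mumford--Tate group. We can then write $V$ as a direct sum of subvariations which are simple modules for this group. Let $H$ be a summand with $H^{1,-2}\ne0$, and let $\beta_H$ be the corresponding component of $\beta$. It suffices to show that the normal function for $H$ is torsion.

Suppose that it is not, and apply Theorem \ref{thm-GZ}(2) to it. Since $H$ is simple, we have $R=H$. Let $N$ realize the minimum. Then $H\cap N$ is $H$ or $0$. By (\ref{eq-hor}) we have $2r<\dim H$, so $H\cap N=0$. The normal subgroups $N$ and $H$ therefore commute. Since $H$ is its own centralizer in $H\rtimes\GL(H)$, the group $N$ is trivial. Thus $\beta_H$ and $\varphi=(\beta_H,\varphi_0)$ have the same maximal rank. On a dense open subset of $\Omega$ we obtain
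$$\ker d\beta\subset\ker d\beta_H=\ker d\varphi\subset\ker d\varphi_0 .$$
By continuity, $\varphi_0$ is locally constant along every fiber of $\beta|_\Omega$.

The nonzero subspace $H^{1,-2}$ is therefore locally constant along such a fiber. By (\ref{eq-top}), its elements have the form $\alpha\otimes\sigma$. Hence the line $\BC\sigma\subset T_\BC$ is locally constant along the fiber too. By (\ref{eq-leaf}), the period map of $\CS\lra F$ is constant on an open set, and thus constant. This is a contradiction.
\end{proof}

\section{Linear families}\label{sec-lin}
In this section, $S$ is again any complex projective K3 surface. We study the families which satisfy the conclusion of Proposition \ref{prop-level}.

\begin{defn}
A family $\pi:\CC\lra B$ is \emph{linear} if there are an abelian variety $A$, an \'etale morphism $\nu:B\lra A$, and a linear embedding of $W=\Lie\, A$ into $H^0(B,R^1\pi_*\BC)$, such that
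$$\omega_v=d\nu(v)\quad\text{in } H^1(C_b,\BC)\qquad\text{for all } b\in B,\ v\in T_bB.$$
\end{defn}
In a linear family, every element of $W$ is a flat class which has type $(1,0)$ on all fibers. To produce linear families we use the relative Manin--Mumford theorem.

\begin{thm}[Gao--Habegger {\cite[Theorem 1.1]{GH}}]\label{thm-GH}
Let $\CA$ be an abelian scheme of relative dimension $g\ge1$ over a smooth connected quasi-projective complex variety. Let $X\subset\CA$ be an irreducible subvariety such that $\bigcup_{n\in\BZ}[n]X$ is Zariski dense in $\CA$. If the fiberwise torsion points are Zariski dense in $X$, then $\dim X\ge g$.
\end{thm}

\begin{prop}\label{prop-lin}
Let $B$ be a family in which the constant cycle curves are Zariski dense. Assume that $\beta$ takes values in $V^{\mathrm{ab}}_\BR$ for a subvariation $V^{\mathrm{ab}}$ of level one. Then a finite \'etale cover of $B$ is linear, and the Hodge structure $H_1(A)$ embeds into $H^1(C_b)\otimes T(2)$.
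\end{prop}
\begin{proof}
The intermediate Jacobians of $V^{\mathrm{ab}}$ form an abelian scheme over $B$. A multiple of the normal function is a holomorphic section $s$ of it. This section is algebraic. Indeed, its image is the zero locus of an admissible normal function on the total space, namely the difference of $s$ and the tautological section, and such zero loci are algebraic \cite{BP}.

After replacing $s$ by a multiple, the Zariski closure of $\bigcup_n[n]s(B)$ is an abelian subscheme. Let $V'\subset V^{\mathrm{ab}}$ be the corresponding subvariation. Changing $\beta$ by a rational constant, we may assume that $\beta$ takes values in $V'_\BR$. As $\beta$ is an immersion, we have $\dim V'\ge 2k$. Lemma \ref{lem-tors} and Theorem \ref{thm-GH} give the opposite inequality. Hence $d\beta(T_bB)=V'_\BR$ for all $b$.

By Proposition \ref{prop-der}, the map $\iota$ sends $V'_\BR$ isomorphically onto
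$$W_b=\{\omega_v:v\in T_bB\},$$
a complex vector space of dimension $k$. Since $\iota$ and $V'$ are flat, the $W_b$ form a local system $W$. The kernel of $\iota:V'_\BC\lra W$ has rank $k$ and contains $F^0V'$, so it equals $F^0V'$. Thus the Hodge filtration of $V'$ is flat. The monodromy of $V'$ then preserves both a lattice and the Hodge metric, so it is finite.

We pass to a finite \'etale cover on which this monodromy is trivial. For a suitable lattice $\Lambda\subset V'$, the map $\iota\circ\beta$ descends to a morphism
$$\nu:B\lra A=V'_\BC/(F^0V'+\Lambda)=W/\iota(\Lambda),$$
which is the section $s$ up to isogeny. Its derivative is the isomorphism $v\mapsto\omega_v$, and $H_1(A)=V'$.
\end{proof}

Now let $B$ be a linear family in $|L|$. Let $\bar B$ be the normalization, in the function field of $B$, of the closure of the image of $B$ in $|L|$. Then $B$ is open in $\bar B$, and the pull-back $M$ of $\CO_{|L|}(1)$ is ample on $\bar B$. The universal divisor pulls back to a divisor
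$$Y\subset\bar B\times S,\qquad \CO(Y)=M\boxtimes L,$$
whose fibers $Y_p$ are connected curves. Choose a projective resolution $B'\lra\bar B$ which is an isomorphism over the smooth locus. Since $A$ is an abelian variety, $\nu$ extends to a morphism $B'\lra A$. In particular, $\nu$ is defined on the smooth locus of $\bar B$.

The positive hermitian form $i\int_{C_b}w\wedge\bar w'$ on $W$ is independent of $b$. Take orthonormal coordinates $z_j$ for it, and let $\theta=i\sum dz_j\wedge d\bar z_j$ be the corresponding K\"ahler form on $A$.

\begin{prop}\label{prop-deg}
For every curve $Z\subset B'$ we have
$$M\cdot Z=\int_Z\nu^*\theta .$$
Consequently, the image under $\nu$ of any prime divisor $\Delta\subset\bar B$ has dimension $k-1$.
\end{prop}
\begin{proof}
Both sides depend only on the rational equivalence class of $Z$. By the moving lemma, we may assume that $Z$ is integral and meets $B$. Let $Z^\circ$ be the smooth locus of $Z\cap B$. The surface $\pi^{-1}(Z^\circ)$ is birational to the pull-back of $Y$ to $Z$, so it has degree $M\cdot Z$ over $S$. If $t$ is a local coordinate on $Z^\circ$, then on this surface
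$$f^*(\sigma\wedge\bar\sigma)=(i\,dt\wedge d\bar t)\wedge(i\,\omega_{\partial/\partial t}\wedge\bar\omega_{\partial/\partial t}).$$
The integral of this form along the fibers is $\nu^*\theta$. This proves the formula.

If $\nu(\Delta)$ had smaller dimension, then $\nu$ would contract a curve $Z$ through a general point of the strict transform of $\Delta$. The formula would give $M\cdot Z=0$. This is impossible, since $Z$ is not contracted in $\bar B$ and $M$ is ample there.
\end{proof}

\section{Vanishing cycles}\label{sec-van}
In this section, we keep the notation of \S\ref{sec-lin} and prove the main geometric result of the paper.

\begin{thm}\label{thm-ell}
Let $B$ be a linear family of cuspidal curves on a complex projective K3 surface. Then $A$ is isogenous to a product of elliptic curves.
\end{thm}

There is nothing to prove for $k=1$, so we assume $k\ge2$. As $|L|$ contains integral curves, we have $\dim|L|=L^2/2+1$. Hence $L^2>0$, and $L$ is nef and big. Since the curves are cuspidal, the map $\CC\lra Y|_B$ is a homeomorphism. We use it to identify $C_b$ with $Y_b$ as topological spaces.

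Let $\Delta$ be a divisorial component of $\bar B\setminus B$. Call a point $p\in\Delta$ \emph{general} if $\bar B$ and $\bar B\setminus B$ are smooth at $p$, and $Y|_\Delta\lra\Delta$ is a topological fiber bundle near $p$. The general points contain a dense Zariski open subset of $\Delta$ \cite[\S5]{Ve}. For such a point, choose an open neighborhood $U\subset S$ of $Y_p$ which deformation retracts onto $Y_p$. Then choose a small semialgebraic ball $\Omega\subset\bar B$ around $p$ with the following properties:
\begin{enumerate}
\item $Y_q\subset U$ for all $q\in\Omega$;
\item $\Omega\setminus B=\Omega\cap\Delta$, this set is connected, and $Y$ is topologically trivial over it.
\end{enumerate}
It follows that the inclusion $Y_q\subset U$ is a homotopy equivalence for every $q\in\Omega\cap\Delta$.

A \emph{vanishing cycle at $p$} is an element
$$\delta\in\ker\big(H_1(Y_b,\BZ)\lra H_1(U,\BZ)\big),\qquad b\in\Omega\cap B.$$
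It defines a linear form $\ell_\delta(w)=\int_\delta w$ on $W$. As $W$ consists of global flat sections, $\ell_\delta$ is unchanged by parallel transport of $\delta$.

\begin{lem}\label{lem-hyp}
Let $\delta$ be a vanishing cycle with $\ell_\delta\ne0$. Then $\ker\ell_\delta$ is the Lie algebra of an abelian subvariety of $A$.
\end{lem}
\begin{proof}
The group $H_2(U)=H_2(Y_p)$ is spanned by algebraic curves, on which $\sigma$ has integral zero. So $\sigma=d\lambda$ for a smooth $1$-form $\lambda$ on $U$. Let $\wt\nu:\Omega\lra W$ be a holomorphic lift of $\nu$. We claim that
\begin{equation}\label{eq-per}
\ell_\delta\big(\wt\nu(b)-\wt\nu(q)\big)=\int_\delta\lambda\qquad\text{for all } q\in\Omega\cap\Delta .
\end{equation}

Choose a semialgebraic path $c:[0,1]\lra\Omega$ with $c(0)=q$, $c(1)=b$, and $c(t)\in B$ for $t>0$. For $t>0$, let $\delta_t$ be the transport of $\delta$ to $Y_{c(t)}$. The form $f^*\lambda$ is closed on each fiber, so $\Phi(t)=\int_{\delta_t}\lambda$ is well defined. It is continuous, and at the smooth points of the path Stokes' theorem gives
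$$\Phi'(t)=\int_{\delta_t}\omega_{c'(t)}=\frac{d}{dt}\,\ell_\delta\big(\wt\nu(c(t))\big).$$
To prove (\ref{eq-per}), it remains to show that $\Phi(t)$ tends to $0$ with $t$.

Consider the compact semialgebraic set
$$Y_c=\{(t,x)\in[0,1]\times S:\ x\in Y_{c(t)}\}.$$
It is a fiber bundle over $(0,1]$, so it deformation retracts onto its fiber $Y_q$ over $0$. The projection $Y_c\lra U$ is therefore a homotopy equivalence. Hence a semialgebraic representative of $\delta$ bounds a semialgebraic $2$-chain $\Sigma$ in $Y_c$. For small $t>0$, let $\Sigma_t$ be the part of $\Sigma$ over $[0,t]$. Its boundary represents $\delta_t$, so $\Phi(t)=\int_{\Sigma_t}\sigma$. The part of $\Sigma$ over $0$ lies in the curve $Y_q$ and contributes nothing. The area of the part over $(0,t]$ tends to $0$, since a compact semialgebraic chain has finite area. This proves (\ref{eq-per}).

We now regard $\ell_\delta$ as a holomorphic $1$-form on $A$. Let $Z$ be the closure of $\nu(\Delta)$. By Proposition \ref{prop-deg}, it is a prime divisor. By (\ref{eq-per}), the function $\ell_\delta\circ\wt\nu$ is constant on $\Omega\cap\Delta$, so the form $\ell_\delta$ vanishes on the smooth locus of $Z$. It then vanishes on the abelian subvariety generated by $Z-Z$. This subvariety has dimension at least $k-1$, so its Lie algebra is $\ker\ell_\delta$.
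\end{proof}

\begin{lem}\label{lem-lef}
For every nonzero $w\in W$, there is a vanishing cycle $\delta$ with $\ell_\delta(w)\ne0$.
\end{lem}
\begin{proof}
Let $D\subset\bar B$ be a general complete intersection of $k-1$ very ample divisors. It is a smooth connected curve. Since it avoids any given subset of codimension two, it meets $\bar B\setminus B$ only at general points of divisorial components. Write $\varpi:Y_D\lra D$ for the restriction of $Y$.

Suppose that $\ell_\delta(w)=0$ for all vanishing cycles. Over $D\cap B$, the class $w$ is a section of $R^1\varpi_*\BC$. Let $p\in D\setminus B$, with $U$ and $\Omega$ as above, and let $b\ne p$ be a point of a small disc around $p$ in $D\cap \Omega$. By assumption, $w$ vanishes on the kernel of $H_1(Y_b)\lra H_1(U)$. So $w|_{Y_b}$ is the restriction of a class in $H^1(U,\BC)$. This class defines a section of $R^1\varpi_*\BC$ over the disc. It agrees with $w$ at $b$, hence on the punctured disc. Thus $w$ extends to a section over all of $D$.

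The fibers of $\varpi$ are connected, so the Leray spectral sequence gives an exact sequence
$$H^1(Y_D,\BC)\lra H^0(D,R^1\varpi_*\BC)\lra H^2(D,\BC)\lra H^2(Y_D,\BC).$$
The last map is injective, as one sees by restricting to a multisection. Therefore $w$, and also $\bar w$, comes from $H^1(Y_D,\BC)$.

The divisor $Y_D$ on the smooth threefold $D\times S$ is nef and big. By the Kawamata--Viehweg vanishing theorem, $H^2(D\times S,\CO(-Y_D))=0$. Hence the map
$$H^1(D,\CO_D)=H^1(D\times S,\CO)\lra H^1(Y_D,\CO)$$
is surjective. It follows that $H^1(Y_D,\CO)\lra H^1(C_b,\CO)$ is zero for $b\in D\cap B$. So $\bar w$ maps to zero in $H^1(C_b,\CO)$. But $\bar w$ is a nonzero class of type $(0,1)$ on $C_b$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ell}]
By Lemma \ref{lem-lef}, there are vanishing cycles $\delta_1,\dots,\delta_k$ such that the $\ell_{\delta_j}$ form a basis of the dual of $W$. By Lemma \ref{lem-hyp}, each $\ker\ell_{\delta_j}$ is the Lie algebra of an abelian subvariety $A_j$ of codimension one. Then $A\lra\prod_jA/A_j$ is an isogeny onto a product of elliptic curves.
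\end{proof}

\section{Constant cycle curves}\label{sec-main}
In this section, we prove the finiteness theorem and give three examples. We need one lemma from Hodge theory.

\begin{lem}\label{lem-hodge}
Assume that $T$ embeds into $H^1(E)\otimes H^1(C)$ for an elliptic curve $E$ and a smooth projective curve $C$. Then $\dim T\le4$, or $\End_{\mathrm{Hdg}}(T)$ contains an imaginary quadratic field.
\end{lem}
\begin{proof}
Write $H=H^1(E)$ and $H'=H^1(C)$. Suppose first that $E$ has complex multiplication by a field $K$. Then $K$ acts on $H\otimes H'$, and it acts by scalars on the $(2,0)$-part. Since $T$ is the smallest rational subspace whose complexification contains $\sigma$, it is stable under $K$.

Suppose next that $E$ has no complex multiplication. The Lie algebra of the Hodge group of $H\oplus H'$ is reductive and surjects onto $\mathfrak{sl}(H)$. So it has an ideal $\mathfrak s$ mapping isomorphically onto $\mathfrak{sl}(H)$. We obtain a decomposition of Hodge structures
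$$H'=\bigoplus_{j\ge0}\Sym^jH\otimes P_j,\qquad P_j=\Hom_{\mathfrak s}(\Sym^jH,H').$$
As $H'$ has only two Hodge types, $P_j=0$ for $j\ge2$, and $P_1$ is of type $(0,0)$. Since $T$ is irreducible, it embeds into $H\otimes H$ or into $H\otimes P_0$. In the first case $\dim T\le 4$. In the second case, $T$ is an $\mathfrak s$-submodule, so $T=H\otimes P$ for a sub-Hodge structure $P\subset P_0$. Then $h^{1,0}(P)=h^{2,0}(T)=1$, and $\dim T=4$.
\end{proof}

\begin{thm}\label{thm-main}
Let $S$ be a complex projective K3 surface which is not defined over $\Qbar$. Assume that $\rho\le17$ and that $\End_{\mathrm{Hdg}}(T)$ contains no imaginary quadratic field. Then every linear system on $S$ contains only finitely many cuspidal constant cycle curves. In particular, it contains only finitely many smooth ones.
\end{thm}
\begin{proof}
Suppose that $|L|$ contains infinitely many. Their Zariski closure has an irreducible component of positive dimension, in which they are dense. Normalize the universal curve over this component. Over a suitable dense open subset $B$, we get a family in the sense of \S\ref{sec-graph}. The set of $b$ for which $f|_{C_b}$ is injective is constructible and dense. After shrinking $B$, all members are therefore cuspidal.

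By Propositions \ref{prop-level} and \ref{prop-lin}, a finite \'etale cover of $B$ is linear, and $H_1(A)$ embeds into $H^1(C_b)\otimes T(2)$. By Theorem \ref{thm-ell}, the abelian variety $A$ contains an elliptic curve $E$. Using the polarizations, we turn the embedding $H_1(E)\subset H^1(C_b)\otimes T(2)$ into a nonzero morphism of Hodge structures
$$T\lra H^1(E)\otimes H^1(C_b).$$
It is injective because $T$ is irreducible. Since $\dim T=22-\rho\ge5$, this contradicts Lemma \ref{lem-hodge}.
\end{proof}

If a quadratic field acts on $T$, then $\rho$ is even. Moreover, the curves of bounded degree on $S$ lie in finitely many linear systems. This gives the following.

\begin{cor}
Let $S$ be a polarized complex K3 surface which is not defined over $\Qbar$ and has odd Picard number at most $17$. Then $S$ contains only finitely many smooth constant cycle curves of any given degree.
\end{cor}

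The following elementary examples concern the hypotheses of Theorem \ref{thm-main}. In each of them the very general surface is not defined over $\Qbar$.

\begin{example}[Picard number $18$]
Let $S$ be the Kummer surface of a very general product $E_1\times E_2$ of elliptic curves. Then $\rho=18$ and $\End_{\mathrm{Hdg}}(T)=\BQ$. For a torsion point $e\in E_2$ with $2e\ne0$, the image of $E_1\times e$ is a smooth constant cycle curve. These curves lie in one pencil; see \cite{Hu} and \cite{Hg}.
\end{example}

\begin{example}[Imaginary quadratic multiplication]
Let $g(t)$ be a squarefree polynomial of degree $6$, and let $S$ be the elliptic K3 surface
$$y^2=x^3+g(t)^2 .$$
These surfaces have three moduli, so $\rho\le17$ for very general $g$. The field $\BQ(\sqrt{-3})$ acts on $T$. Let $C$ be the curve $w^3=g(t)$, of genus $4$. For a point $(u,v)$ of the elliptic curve $v^2=u^3+1$ with $u\ne0$, consider the map
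$$C\lra S,\qquad (t,w)\mapsto (t,x,y)=(t,uw^2,vw^3).$$
It is an embedding. Away from the roots of $g$ we have $w=ug/x$. Over a root of $g$, the functions $(y\pm g)/x$ are local coordinates on the minimal resolution, and they restrict to $(v\pm1)w/u$.

The images move in a connected family, so they lie in one linear system. If $(u,v)$ is a torsion point, then the image meets each smooth fiber in torsion points. Its points are then rationally equivalent to points of the zero section, by Roitman's theorem. This gives infinitely many smooth constant cycle curves in one linear system.
\end{example}

\begin{example}[One node]
Let $A$ be the Jacobian of a very general curve $C$ of genus $2$, embedded in $A$ so that $-C=C$. Its Kummer surface $S$ has $\rho=17$. For $\xi$ in a dense open subset of $A$, the curve $C+\xi$ avoids the $2$-torsion points and meets $C-\xi$ transversally in two opposite points. Its image in $S$ is then a curve with exactly one node, and these images lie in one linear system. Translation by a torsion point acts trivially on $\Ch_0(A)$, and the image of $C$ itself is rational. So the image of $C+\xi$ is a constant cycle curve whenever $\xi$ is torsion. Thus Theorem \ref{thm-main} fails for curves with one node.
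\end{example}

\begin{remark}
The assumption that $S$ is not defined over $\Qbar$ is used only in Proposition \ref{prop-level}. For a surface over $\Qbar$, that proposition becomes a Manin--Mumford statement for isolated torsion points of a normal function, and our deformation argument does not apply to it.
\end{remark}

\end{document}
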